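# Thermo-mutual information can be exponentially larger than mutual information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morrison and Roberts conjectured that the thermo-mutual information (TMI) of two disjoint regions never exceeds their ordinary mutual information (MI). We disprove this and determine how badly it can fail. In a fixed translation-invariant nearest-neighbour spin chain, the two halves have MI at most $C\log\beta$ and TMI at least $c(\beta/\log\beta)^{1/4}$, uniformly in the length. For the massless Dirac fermion on a periodic circle, the ratio TMI/MI is unbounded at every temperature. We also find the sharp bounds that replace the conjecture. For a region of Hilbert space dimension $d$, the largest possible TMI with a disjoint region is $2\log d-\log\log d+O(1)$, and this value is reached with zero MI. For complementary regions the optimal bound at large $d$ is $2(1-e^{-\mathrm{MI}})\log d$.

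## 1 Introduction

A thermal state is purified by its thermo-field double, whose two copies correspond holographically to the two boundaries of an eternal black hole [1]. Morrison and Roberts [2] introduced the mutual information between a region $A$ in one copy and a region $B$ in the other, and named it thermo-mutual information. Among its main properties they listed

$$\mathrm{TMI}(A:B)\le \mathrm{MI}(A:B)\qquad\text{for disjoint }A,B. \tag{1.1}$$

They verified (1.1) in three examples and left the general case unproved. If it held, weak correlations in a thermal state would guarantee weak correlations between the two copies.

Correlations of this kind have since been studied for charged black holes [3], and for general mixed states under the name of canonical purification [4]. The reflected entropy of [4] is at least the MI, and the difference is the Markov gap [5]. Burri [6] identified the min-reflected entropy with a Rényi mutual information. For Gibbs states of spin chains, both the MI and the entanglement of the double across a cut are at most $\beta^{2/3}$ up to logarithms [7]. Recent work shows that the canonical purification inherits clustering and phase equivalence under additional Markov or reversibility assumptions [8, 9]. We know of no earlier proof of (1.1) or counterexample to it.

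In this paper we show that (1.1) fails by an exponential margin in an ordinary local system. For the two halves of an XXC spin chain [10] at low temperature we prove

$$\mathrm{MI}\le C\log\beta,\qquad \mathrm{TMI}\ge c\,(\beta/\log\beta)^{1/4}.$$

The particles of this chain carry colours, and the state is completely uniform in the colours. In the double, however, a colour on the left of the cut in one copy can reappear on the right in the other. The exponent $1/4$ is that of single-file diffusion [11]. Single-file transport and frozen colour patterns are known to affect operator entanglement in open systems [12, 13]. What is new here is a rigorous separation from the MI in thermal equilibrium.

Section 2 treats general systems. It starts with a two-spin counterexample, derives the sharp bounds, and ends with a counterexample in conformal field theory. Section 3 treats the spin chain, and Section 4 discusses what remains open. Two longer derivations are placed in the appendices.

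## 2 Thermo-mutual information in general systems

### 2.1 Definitions

Except in §2.4 all Hilbert spaces are finite dimensional. Logarithms are natural. To an operator $X$ we associate the vector $|X\rangle\!\rangle=\sum X_{ab}|a\rangle_1|b\rangle_2$, using a product basis. The double of a state $\rho$ is $|\Omega\rangle=|\sqrt\rho\rangle\!\rangle$. With $I(U:V)=S(U)+S(V)-S(UV)$ evaluated in $\Omega$,

$$\mathrm{MI}(A:B)=I(A_1:B_1),\qquad \mathrm{TMI}(A:B)=I(A_1:B_2).$$

The regions $A$ and $B$ are always disjoint. Every state of full rank is thermal for some Hamiltonian, and any other state is a limit of such states.

We write $D$ for relative entropy. Monotonicity of the Petz–Rényi divergences in their order gives, for positive operators $\gamma,\sigma$ with $\mathrm{tr}\,\gamma=t$,

$$D(\gamma\|\sigma)\ge-2t\log\frac{\mathrm{tr}\sqrt\gamma\sqrt\sigma}{t}. \tag{2.1}$$

### 2.2 Example in quantum mechanics: two spins with ferromagnetic coupling

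Reverse the sign of the coupling in the two-spin model of [2]. As $\beta\to\infty$ we have $\sqrt\rho\to(1+P)/\sqrt{12}$, where $P$ swaps the spins. The eigenvalues of $\rho_{A_1B_2}$ are the squared singular values of the partial transpose of $\sqrt\rho$. They are $\frac34,\frac1{12},\frac1{12},\frac1{12}$. Therefore

$$\mathrm{MI}\to\log\tfrac43,\qquad \mathrm{TMI}\to\tfrac12\log3>\log\tfrac43 .$$

So (1.1) is false at large finite $\beta$. The real question is how much of it survives.

### 2.3 Sharp bounds

Let $d\ge2$ be the dimension of $A$, let $E\supseteq B$ be the complement of $A$, and let $h_2$ be the binary entropy.

**i) The MI with the whole complement bounds the TMI.** If $\mathcal I=\mathrm{MI}(A:E)$, then

$$\mathrm{TMI}(A:B)\le 2(1-e^{-\mathcal I})\log d+h_2(e^{-\mathcal I}). \tag{2.2}$$

Monotonicity and purity give $\mathrm{TMI}\le I(A_1:E_1E_2)=S(A_1A_2)$. By (2.1), the overlap of $\Omega$ with $|\sqrt{\rho_A}\rangle\!\rangle\otimes|\sqrt{\rho_E}\rangle\!\rangle$ is at least $e^{-\mathcal I/2}$. The largest eigenvalue $\lambda$ of $\rho_{A_1A_2}$ is therefore at least $e^{-\mathcal I}$, as also follows from [6]. Now $S(A_1A_2)\le h_2(\lambda)+(1-\lambda)\log(d^2-1)$. This function decreases for $\lambda\ge d^{-2}$, and $e^{-\mathcal I}\ge d^{-2}$. This proves (2.2).

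**ii) The coefficient of $\log d$ is optimal for every $\mathcal I>0$:**

$$\lim_{d\to\infty}\ \sup\Big\{\frac{\mathrm{TMI}(A:E)}{\log d}\ :\ \mathrm{MI}(A:E)\le\mathcal I\Big\}=2(1-e^{-\mathcal I}). \tag{2.3}$$

Take $k\ge2$ sites of dimension $d$. Let $A$ be one site and $B$ the others. Let $T$ be the cyclic shift of the sites, with spectral projectors

$$Q_\chi=\frac1k\sum_{j=0}^{k-1}e^{-2\pi i j\chi/k}\,T^j,\qquad \chi=0,\dots,k-1 .$$

The vector $|T^j\rangle\!\rangle$ is a product of $k$ maximally entangled pairs. For $j=0$ all of them cross the cut $A_1B_2\,|\,A_2B_1$. For $j\ne0$ only $k-2$ of them do. The Schmidt ranks are thus $d^k$ and $d^{k-2}$.

Fix a rational $p\in(e^{-\mathcal I},1)$ and a $k$ for which $pk$ is an integer. Let $Q$ be a sum of $pk$ of the $Q_\chi$, and put $\rho=Q/\mathrm{tr}\,Q$. Then $Q=p+R$, where $R$ is a combination of the $T^j$ with $j\ne0$ and coefficients of modulus at most one.

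Let $d\to\infty$. For $j\neq0$ we have $\mathrm{tr}\,T^j\le d^{k/2}$, and $\mathrm{tr}_AT^j$ is a permutation operator on $B$. Hence $\mathrm{tr}\,Q=pd^k(1+o(1))$ and $S(B)=(k-1)\log d+o(1)$. Also $S(A)=\log d$ by $U(d)$ invariance. So $\mathrm{MI}\to-\log p<\mathcal I$.

The squared overlap of $\Omega$ with the normalized $|R\rangle\!\rangle$ is $(1-p)^2\,\mathrm{tr}\,Q/\mathrm{tr}R^2$, which tends to $1-p$. Thus $\rho_{A_1B_2}$ has weight at least $1-p-o(1)$ on a subspace of dimension at most $kd^{k-2}$. It follows that

$$S(A_1B_2)\le\log 2k+k\log d-2(1-p-o(1))\log d .$$

So $\mathrm{TMI}\ge2(1-p-o(1))\log d$. Letting $p$ decrease to $e^{-\mathcal I}$, and using (2.2), gives (2.3).

**iii) The TMI of disjoint regions stays below its trivial maximum $2\log d$.** For every state,

$$\mathrm{TMI}(A:B)\le 2\log d-\log\log d+4 . \tag{2.4}$$

This is derived in Appendix A.

**iv) The bound (2.4) is attained, up to a constant, with zero MI.** For every $d\ge2$ there is a thermal state with $\rho_{AB}$ exactly maximally mixed and

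$$\mathrm{TMI}(A:B)\ge2\log d-\log\log d-3 . \tag{2.5}$$

Add a third system that records $\chi$, and take $\rho=d^{-k}\sum_\chi Q_\chi\otimes|\chi\rangle\langle\chi|$. Then $\rho_{AB}$ is maximally mixed. Tracing out both copies of the record gives

$$\rho_{A_1B_1A_2B_2}=\frac1{d^k}\sum_\chi|Q_\chi\rangle\!\rangle\langle\!\langle Q_\chi|=\frac1{k\,d^k}\sum_{j}|T^j\rangle\!\rangle\langle\!\langle T^j| .$$

A similar mixture of entangled pairs appears in port-based teleportation [14]. The entropy of a mixture of $k$ states is at most $\log k$ plus their mean entropy, so

$$S(A_1B_2)\le\log k+\frac{k+(k-1)(k-2)}{k}\log d .$$

Hence $\mathrm{TMI}\ge2(1-1/k)\log d-\log k$. The choice $k=\lceil2\log d\rceil$ gives (2.5) with strict inequality. Adding a small multiple of the identity to $\rho$ and renormalizing makes the state thermal without changing $\rho_{AB}$.

In particular, for general disjoint regions, knowing that $\mathrm{MI}(A:B)=0$ improves the universal bound (2.4) by at most a constant.

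### 2.4 Example in CFT: the massless Dirac fermion on a circle

Place the Dirac fermion studied in [2] on a circle of length $2\pi$, with periodic boundary conditions. As in [2], we use the unprojected fermion algebras. Take the antipodal intervals $A=[0,\ell]$ and $B=[\pi,\pi+\ell]$.

**v) The ratio TMI/MI is unbounded at every temperature.** For each $0<\beta<\infty$ there are constants $c_\beta,C_\beta>0$ such that, for small $\ell$,

$$\mathrm{TMI}(A:B)\ge c_\beta\,\ell^2,\qquad \mathrm{MI}(A:B)\le C_\beta\,\ell^3\log(1/\ell). \tag{2.6}$$

The two chiralities contribute equally, so we keep one. The one-sided and two-sided correlators are

$$G(x)=\frac1{2\pi}\sum_{k\in\mathbb Z}\frac{e^{ikx}}{1+e^{\beta k}},\qquad \tilde G(x)=\frac1{2\pi}\sum_{k\in\mathbb Z}\frac{e^{ikx}}{2\cosh(\beta k/2)} .$$

Away from $x\in2\pi\mathbb Z$, $G$ is real analytic. It is also odd there, because $(1+e^{\beta k})^{-1}-\frac12$ is odd in $k$. Hence $G(\pi)=0$. In contrast, Poisson summation gives

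$$\tilde G(\pi)=\sum_{n\in\mathbb Z}\frac1{2\beta\cosh(\pi^2(2n+1)/\beta)}>0 .$$

The normalized constant modes on $A_1$ and $B_2$ have a correlator of modulus $g=\ell\,\tilde G(\pi)(1+o(1))$. A Hermitian bilinear in these modes, of norm one, has expectation $2g$ in $\Omega$ and $0$ in the product of the marginals. Pinsker's inequality gives $\mathrm{TMI}\ge2g^2$.

The MI is the supremum of its restrictions to finite-dimensional spaces of modes in $A$ and $B$ [15]. Fix such spaces. Write the compressed correlation matrix as $\Gamma=\Gamma_0+\delta$, where $\Gamma_0=\Gamma_A\oplus\Gamma_B$ and $\delta$ has off-diagonal block $K$. The restricted MI is

$$\mathrm{tr}\,\Gamma(\log\Gamma-\log\Gamma_0)+\mathrm{tr}\,(1-\Gamma)\big(\log(1-\Gamma)-\log(1-\Gamma_0)\big).$$

Operator concavity gives $\log\Gamma-\log\Gamma_0\le\int_0^\infty(\Gamma_0+t)^{-1}\delta\,(\Gamma_0+t)^{-1}dt$. Since $\mathrm{tr}\,\delta=0$, the first term is at most $2N(K)^2$, where $N$ is the norm defined by

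$$N(K)^2=\int_0^\infty\big\|(\Gamma_A+t)^{-1/2}K(\Gamma_B+t)^{-1/2}\big\|_2^2\,dt .$$

Let $u_j(x)=(e^{ix}-1)^j$. By analyticity, for small $x,y$,

$$G(x-y-\pi)=\sum_{j,n\ge0}c_{jn}\,u_j(x)\,\overline{u_n(y)},\qquad c_{00}=0,\quad |c_{jn}|\le Cr^{-j-n},$$

with $C$ and $r$ depending only on $\beta$. For the projection of $u_j$ onto the chosen modes,

$$\langle u_j,(\Gamma_A+t)^{-1}u_j\rangle=\sup_v\big[2\,\mathrm{Re}\langle v,u_j\rangle-\langle v,(G+t)v\rangle\big]\le\min(a_j,\,b_j/t).$$

Here $b_j=\ell^{2j+1}$ bounds $\|u_j\|^2_{L^2(A)}$. The number $a_j=4\pi\Lambda^{2j}$, with $\Lambda=2e^{\beta/2}$, bounds $\langle u_j,G^{-1}u_j\rangle$ on the whole circle. The same estimate holds on $B$. For $j\ge n$, integrating over $t$ gives

$$N(|u_j\rangle\langle u_n|)^2\le a_nb_j\big[2+2(j-n)\log(\Lambda/\ell)\big],$$

and symmetrically for $n\geq j$. For small $\ell$ the resulting series for $N(K)$ converges geometrically. Since $c_{00}=0$, we get $N(K)=O\big(\ell^{3/2}\sqrt{\log(1/\ell)}\big)$, uniformly in the chosen modes. The term with $1-\Gamma$ obeys the same bounds. This proves (2.6).

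## 3 Exponential separation in a local spin chain

### 3.1 The coloured ferromagnet

Each site has four states $|s,z\rangle$, with a spin $s\in\{\uparrow,\downarrow\}$ and a colour $z\in\{0,1\}$. On an open chain of $L$ sites let

$$H=\sum_{i=1}^{L-1}h_i,\qquad h_i=\mathbf 1[s_i\ne s_{i+1}]\,(1-P_{i,i+1})\ \ge0, \tag{3.1}$$

where $P_{i,i+1}$ exchanges both the spins and the colours of the two sites. This is an isotropic member of the XXC family [10]. We do not use its integrability. Cut the chain at one bond into a left part $A$ and a right part $B$.

**vi) The TMI is exponentially larger than the MI.** There are absolute constants $c,C,\beta_0>0$ such that, for $\beta\ge\beta_0$ and $|A|,|B|\ge\sqrt\beta$, the Gibbs state of (3.1) satisfies

$$\mathrm{MI}(A:B)\le C\log\beta,\qquad \mathrm{TMI}(A:B)\ge c\Big(\frac{\beta}{\log\beta}\Big)^{1/4}. \tag{3.2}$$

The rest of this section proves (3.2).

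Given a configuration, list the colours of the $\uparrow$ sites from left to right, followed by those of the $\downarrow$ sites from left to right. Call this word $w\in\{0,1\}^L$. Exchanging neighbours of opposite spin does not change $w$. In the basis $|s\rangle\otimes|w\rangle$, therefore,

$$H=H^{\rm s}_L\otimes1,\qquad \sqrt\rho=X\otimes2^{-L/2}\,1 . \tag{3.3}$$

Here $H^{\rm s}_n=\sum_{i<n}(1-P_{i,i+1})$ is the Heisenberg ferromagnet on $n$ spins $\frac12$, and $X$ is the square root of its Gibbs state. The change of basis is nonlocal, and this is what separates the MI from the TMI.

Let $Z_n=\mathrm{tr}\,e^{-\beta H_n^{\rm s}}$, with $Z_0=1$. We need two estimates on the ferromagnet, both derived in Appendix B.

*Gluing costs only a power of $\beta$.* There is a constant $C_1$ such that, for large $\beta$ and all $n,m,n'\ge0$,

$$Z_nZ_{n'}\le\beta^{C_1}Z_{n+m+n'} . \tag{3.4}$$

*Short blocks have nearly maximal spin.* Consider a block of $m$ spins with $n$ spins to its left and $n'$ to its right. Let $\Pi$ project onto its maximal total spin. If $\beta\ge8m^2\log2m$, then in the Gibbs state

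$$\langle1-\Pi\rangle\le\frac{8m^2}{\beta}\Big[\log(2m+2)+\log\frac{Z_nZ_{n'}}{Z_{n+m+n'}}\Big]. \tag{3.5}$$

### 3.2 The mutual information

We use the free-energy comparison of [16]. The MI is at most the relative entropy to any product state. Take the product of the Gibbs states of the two decoupled parts. By (3.3) the coloured partition functions are $2^nZ_n$, and the powers of two cancel. Thus

$$\mathrm{MI}\le\log\frac{Z_{|A|}Z_{|B|}}{Z_L}-\beta\langle h_{\rm cut}\rangle\le C_1\log\beta$$

by (3.4). This is the first half of (3.2).

### 3.3 The thermo-mutual information

Measure both copies of $\Omega$ in the product basis. By (3.3), the two spin configurations $(s,s')$ occur with probability $|X_{ss'}|^2$. They contain the same number of $\uparrow$ spins. Both copies carry the same word $w$, which is uniform and independent of $(s,s')$.

Let $\Delta$ be the number of $\uparrow$ spins in $A_1$ minus the number in $A_2$. If $\Delta>0$, the last $\Delta$ up spins of $A_1$ carry the same letters of $w$ as the first $\Delta$ up spins of $B_2$. If $\Delta<0$, the same holds for $|\Delta|$ down spins. Given $\Delta$, the outcomes on $A_1$ and $B_2$ therefore share $|\Delta|$ uniform bits.

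Conditioning on $\Delta$ raises a classical mutual information by at most the Shannon entropy $S(\Delta)$. Comparing the law of $\Delta$ with weights proportional to $2^{-|\Delta|/2}$ gives $S(\Delta)\le\frac{\log2}{2}\mathbb E|\Delta|+2$. By data processing,

$$\mathrm{TMI}\ge\mathbb E|\Delta|\log2-S(\Delta)\ge\tfrac{\log 2}{2}\,\mathbb E|\Delta|-2 . \tag{3.6}$$

It remains to show that $\Delta$ is large. Let $V$ multiply each $\uparrow$ spin of $A$ by $e^{i\theta}$. Then

$$\mathbb E\,e^{i\theta\Delta}=\mathrm{tr}(XVXV^\dagger).$$

We bound this by showing that even a small twist $\theta$ is detectable near the cut.

Take a block of $2m$ spins, with $m$ on each side of the cut, and let $\Pi$ be its projector onto maximal spin. Choose $m=\lfloor c_1(\beta/\log\beta)^{1/2}\rfloor$ with $c_1$ a small absolute constant. By (3.4) and (3.5), $\|(1-\Pi)X\|_2^2\le1/400$. Inserting $\Pi+(1-\Pi)$ twice and using Cauchy–Schwarz gives

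$$|\mathrm{tr}(XVXV^\dagger)|\le\|\Pi V\Pi X\|_2+2\|(1-\Pi)X\|_2 . \tag{3.7}$$

The state of the block is rotation invariant. Its part of maximal spin is therefore at most

$$\frac{\Pi}{2m+1}=\int d\mathbf n\,\big(|\mathbf n\rangle\langle \mathbf n|\big)^{\otimes2m},$$

where the integral is the uniform average over spin directions.

The twist sends $|\mathbf n\rangle^{\otimes2m}$ to $|\mathbf n'\rangle^{\otimes m}|\mathbf n\rangle^{\otimes m}$, where

$$t:=|\langle \mathbf n|\mathbf n'\rangle|^2=1-(1-u^2)\sin^2(\theta/2)$$

and $u$, the vertical component of $\mathbf n$, is uniform on $[-1,1]$.

The projector $\Pi$ is the average of all permutations of the block. Its expectation in the twisted vector is $\mathbb E\,t^\nu$, where $\nu$ counts the left spins that a random permutation sends to the right. Since $\nu$ and $m-\nu$ have the same law, $\mathbb E\,t^\nu\le\frac12(1+t^{m/2})$. Choosing $\sin^2(\theta/2)=8/m$, we obtain

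$$\|\Pi V\Pi X\|_2^2\le\frac12+\frac12\int_0^1e^{-4(1-u^2)}\,du\le\frac58 .$$

Now (3.7) gives $\mathbb E\cos\theta\Delta\le0.9$. Since $1-\cos x\le|x|$ and $\theta\le\pi\sqrt{8/m}$,

$$\mathbb E|\Delta|\ge\frac1{10\,\theta}\ge\frac{\sqrt m}{90} .$$

With (3.6), this proves the second half of (3.2).

## 4 Discussion

The inequality (1.1) fails for two spins, for a local translation-invariant chain and for a conformal field theory. The general bounds that replace it are (2.2) and (2.4), and both are sharp in the senses stated in §2.3. Since $S(A_1A_2)\ge\mathrm{TMI}$, the chain (3.1) also has a reflected entropy and a Markov gap that are exponentially larger than its MI.

### 4.1 Where the inequality does hold

The examples of [2] were special. The two-spin example depended on the sign of the coupling. In the holographic example, the TMI of disjoint intervals vanishes at leading order.

For two intervals on a line, (1.1) holds in any two-dimensional CFT. The exponential map turns both quantities into vacuum mutual informations, which increase with the cross ratio. Let $a,b$ be the lengths and $s$ the gap, in units of $\beta/\pi$. The two cross ratios satisfy

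$$x_{\rm TMI}=\frac{\sinh a\,\sinh b}{\cosh s\,\cosh(a+b+s)}\ <\ \frac{\sinh a\,\sinh b}{\sinh(a+s)\sinh(b+s)}=x_{\rm MI}.$$

We have not settled (1.1) for general regions of a relativistic theory in infinite space.

### 4.2 Regions of equal size

The examples attaining (2.3) and (2.5) have $B$ larger than $A$. When both have dimension $d$, the case $k=2$ gives $\mathrm{TMI}\ge\log d-O(1)$ with zero MI. We do not know whether the coefficient of $\log d$ can exceed one in this case. We also do not claim that $1/4$ is the largest exponent a local chain with logarithmic MI can have.

## A The universal upper bound

Let $\tau=1/d$ be the maximally mixed state of $A_1$. By purity, $I(A_1:E_2)=S(A_1)+S(A_1A_2E_1)-S(A_2E_1)$. Therefore

$$2\log d-\mathrm{TMI}\ge D(\gamma\|\sigma),\qquad \gamma=\rho_{A_1A_2E_1},\quad\sigma=\tau\otimes\rho_{A_2E_1}.$$

Let $\Phi$ project $A_1A_2$ onto $|\sqrt\tau\rangle\!\rangle$. Then $\Phi|\Omega\rangle=|\sqrt\tau\rangle\!\rangle\otimes|y\rangle\!\rangle$ with $y=d^{-1/2}\,\mathrm{tr}_A\sqrt\rho$. Put $p=\mathrm{tr}\,y^2=\mathrm{tr}\,\Phi\gamma>0$. We also have $\Phi\sigma\Phi=d^{-2}\,\Phi\otimes\rho_E$.

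Measure $\{\Phi,1-\Phi\}$. Discard everything on the first outcome, and discard $A_2$ on the second. Data processing gives

$$D(\gamma\|\sigma)\ge p\log(pd^2)+D(\gamma'\|\sigma'),$$

where $\gamma'=\mathrm{tr}_{A_2}(1-\Phi)\gamma(1-\Phi)$ and $\sigma'$ is defined in the same way. For positive $x$ we have $(1-\Phi)x(1-\Phi)\le2x+2\Phi x\Phi$. Hence

$$\gamma'\le2(\rho+\tau\otimes y^2),\qquad\sigma'\le4\,\tau\otimes\rho_E .$$

The Powers–Størmer inequality $\|\sqrt x-\sqrt{x'}\|_2^2\le\|x-x'\|_1$ [17] gives $\|\sqrt{\rho+\tau\otimes y^2}-\sqrt\rho\|_2\le\sqrt p$. Moreover $\mathrm{tr}\sqrt\rho\sqrt{\tau\otimes\rho_E}=\mathrm{tr}\,y\sqrt{\rho_E}\le\sqrt p$. Operator monotonicity of the square root now yields

$$\mathrm{tr}\sqrt{\gamma'}\sqrt{\sigma'}\le2\sqrt2\,(\sqrt p+\sqrt p)=\sqrt{32p}.$$

Applying (2.1) with $t=1-p$,

$$2\log d-\mathrm{TMI}\ge p\log(pd^2)+(1-p)\log\frac{(1-p)^2}{32p}\ge2p\log d-\log p-\log128 .$$

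The minimum over $p>0$ is $\log\log d+1-\log64$, which exceeds $\log\log d-4$. This proves (2.4).

## B Estimates for the Heisenberg ferromagnet

The spectral bound (B.1) is of the type used in [18], where free and pinned boundaries are compared to obtain the bulk free energy. For (3.4) we need that comparison up to an error $O(\log\beta)$, for every length.

### B.1 Short blocks

On $m$ spins with total spin $m/2-k$,

$$\sum_{i<j}(1-P_{ij})=k(m+1-k)\ge km/2 .$$

The swap $P_{ij}$ is a product of adjacent swaps, each used at most twice. For any swap, $\|(1-P)v\|^2=2\langle v,(1-P)v\rangle$. The triangle and Cauchy–Schwarz inequalities therefore give $1-P_{ij}\le4mH_m^{\rm s}$. Summing over pairs,

$$H_m^{\rm s}\ge\frac{k}{4m^2}. \tag{B.1}$$

In particular $1-\Pi\le4m^2H^{\rm s}_m$. The sector labelled by $k$ has dimension at most $(m+1)m^k$. Hence

$$\mathrm{tr}\,e^{-\beta H^{\rm s}_m/2}\le2m+2\qquad\text{if }\beta\ge8m^2\log2m . \tag{B.2}$$

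Now write $\log Z_{n+m+n'}=S-\beta\langle H^{\rm s}\rangle$. Use subadditivity over the three parts, and drop the two nonnegative bonds that join them. Apply the Gibbs variational principle to the outer parts at $\beta$ and to the block at $\beta/2$. This gives

$$\log Z_{n+m+n'}\le\log(Z_nZ_{n'})+\log(2m+2)-\tfrac\beta2\langle H^{\rm s}_m\rangle ,$$

and (3.5) follows.

### B.2 Pinning an end spin

Let $Z_n^\uparrow$ be the partition function of $H_n^{\rm s}$ compressed to the subspace in which one end spin is $\uparrow$, with $Z_0^\uparrow=1$. Compression to a subspace can only lower a partition function. Freezing further spins to $\uparrow$ therefore shows that $Z^\uparrow_n$ is nondecreasing in $n$, and that $Z_{n+m+n'}\ge Z_n^\uparrow Z_{n'}^\uparrow$. So (3.4) follows from

$$\log Z_n-\log Z_n^\uparrow\le O(\log\beta)\qquad\text{uniformly in }n. \tag{B.3}$$

Since $Z_n^\uparrow$ is nondecreasing, it suffices to prove (B.3) for those $n$ with $Z_n\ge Z_{n'}$ for all $n'\le n$. Put $m=\lfloor(\beta/(16\log\beta))^{1/2}\rfloor$. If $n\le m$, use (B.2) and $Z_n^\uparrow\ge1$.

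Otherwise apply (3.5) to the first $m$ spins in the Gibbs state $\varrho$. Since $Z_{n-m}\le Z_n$, it gives $\langle\Pi\rangle\ge\frac12$ for large $\beta$. By rotation invariance, these spins are all $\uparrow$ with probability at least $1/(2m+2)$.

We pin the first spin with a smooth filter. Let $\alpha=\pi/(2(m-1))$. Put $\varphi_i=\sin((i-1)\alpha)$ for $i\le m$, and $\varphi_i=1$ for $i>m$. Let $F$ be diagonal, with entries $F_s=\prod_{i:s_i=\downarrow}\varphi_i$. Define

$$p=\mathrm{tr}\,\varrho F^2\ge\frac1{2m+2},\qquad\sigma=\frac{F\varrho F}{p},\qquad\sigma'=\frac{\sqrt\varrho\,F^2\sqrt\varrho}{p}.$$

The state $\sigma$ has its first spin $\uparrow$, and it has the same spectrum as $\sigma'$. Also $\sigma'\le\varrho/p$, so $D(\sigma'\|\varrho)\le-\log p$. The variational principle gives

$$\log Z_n^\uparrow\ge S(\sigma)-\beta\,\mathrm{tr}\,\sigma H_n^{\rm s}\ge\log Z_n+\log p-\beta\varepsilon,\qquad\varepsilon=\mathrm{tr}(\sigma-\sigma')H_n^{\rm s}. \tag{B.4}$$

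Because $\varrho$ commutes with $H_n^{\rm s}$, we have the usual IMS localization identity

$$\varepsilon=-\frac1{2p}\sum_{s,s'}\varrho_{s's}\,(H_n^{\rm s})_{ss'}\,(F_s-F_{s'})^2 .$$

The nonzero off-diagonal entries of $H^{\rm s}_n$ equal $-1$ and exchange unequal neighbours. Using $2|\varrho_{ss'}|\le\varrho_{ss}+\varrho_{s's'}$,

$$\varepsilon\le\frac1{2p}\sum_s\varrho_{ss}\sum_{i:\,s_i\ne s_{i+1}}(\varphi_{i+1}-\varphi_i)^2\prod_{\substack{j\ne i,\,i+1\\ s_j=\downarrow}}\varphi_j^2 . \tag{B.5}$$

Put $q_i=1-\varphi_i^2$. For $i\le m-2$ we have $(\varphi_{i+1}-\varphi_i)^2\le\alpha^2q_i\le4\alpha^2q_{i+1}$. For $i=m-1$ the squared difference is at most $\alpha^4/4$, and later bonds contribute nothing. Assigning each bond with $i\le m-2$ to its $\downarrow$ spin turns (B.5) into

$$\varepsilon\le\frac{5\alpha^2W+\alpha^4/4}{2p},\qquad W=\sum_s\varrho_{ss}\sum_{i:\,s_i=\downarrow}q_i\prod_{\substack{j\ne i\\ s_j=\downarrow}}(1-q_j).$$

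Mark each site $i$ independently with probability $q_i$. Then $W$ is the probability that exactly one marked spin is $\downarrow$.

In a rotation-invariant state of $r\ge2$ spins, only total spins $r/2$ and $r/2-1$ allow exactly one $\downarrow$. That event therefore has probability at most $1/(r-1)$. For every $r\ge0$ its probability is thus at most $3/(r+1)$. Since $\sum_iq_i=m/2$,

$$W\le3\,\mathbb E\frac1{r+1}=3\int_0^1\prod_i(1-q_ix)\,dx\le\frac6m .$$

Hence $\varepsilon=O(m^{-2})$ and $\beta\varepsilon=O(\log\beta)$. Substituting in (B.4) proves (B.3), and with it (3.4).

## References

1. J. M. Maldacena, *Eternal black holes in anti-de Sitter*, hep-th/0106112.
2. I. A. Morrison and M. M. Roberts, *Mutual information between thermo-field doubles and disconnected holographic boundaries*, arXiv:1211.2887.
3. T. Andrade, S. Fischetti, D. Marolf, S. F. Ross and M. Rozali, *Entanglement and correlations near extremality*, arXiv:1312.2839.
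4. S. Dutta and T. Faulkner, *A canonical purification for the entanglement wedge cross-section*, arXiv:1905.00577.
5. P. Hayden, O. Parrikar and J. Sorce, *The Markov gap for geometric reflected entropy*, arXiv:2107.00009.
6. L. Burri, *Min-reflected entropy = doubly minimized Petz Rényi mutual information of order 1/2*, arXiv:2502.18433.
7. T. Kuwahara, Á. M. Alhambra and A. Anshu, *Improved thermal area law and quasilinear time algorithm for quantum Gibbs states*, Phys. Rev. X 11 (2021) 011047.
8. Z. Li, R. Firanko and T. H. Hsieh, *A unified framework for locally stable phases*, arXiv:2605.00088.
9. X. Huang, S. Sang, C. Wang and Y. Zou, *Lifting the mixed to the pure: quantum phases of matter from canonical purification*, arXiv:2610.41926.
10. Z. Maassarani, *The XXC models*, solv-int/9712008.
11. R. Arratia, *The motion of a tagged particle in the simple symmetric exclusion system on Z*, Ann. Probab. 11 (1983) 362.
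12. D. Wellnitz, G. Preisser, V. Alba, J. Dubail and J. Schachenmayer, *Rise and fall, and slow rise again, of operator entanglement under dephasing*, arXiv:2201.05099.
13. Y. Li, P. Sala and F. Pollmann, *Hilbert space fragmentation in open quantum systems*, arXiv:2305.06918; Y. Li, F. Pollmann, N. Read and P. Sala, *Highly entangled stationary states from strong symmetries*, arXiv:2406.08567.
14. S. Ishizaka and T. Hiroshima, *Asymptotic teleportation scheme as a universal programmable quantum processor*, Phys. Rev. Lett. 101 (2008) 240501.
15. R. Longo and F. Xu, *Relative entropy in CFT*, arXiv:1712.07283.
16. M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac, *Area laws in quantum systems: mutual information and correlations*, arXiv:0704.3906; A. Fedorov and E. Kiktenko, *Mutual information-energy inequality for thermal states of a bipartite quantum system*, arXiv:1412.5812.
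17. R. T. Powers and E. Størmer, *Free states of the canonical anticommutation relations*, Commun. Math. Phys. 16 (1970) 1.
18. M. Correggi, A. Giuliani and R. Seiringer, *Validity of the spin-wave approximation for the free energy of the Heisenberg ferromagnet*, arXiv:1312.7873; M. Napiórkowski and R. Seiringer, *Free energy asymptotics of the quantum Heisenberg spin chain*, arXiv:1912.01967.
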